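# Realization of every one-bit logic element, combinational or sequential, in a single SC-CNN Chua's circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Chua's circuit, in its State-Controlled Cellular Neural Network (SC-CNN) form, driven only by $n$ logic square waves and a constant bias. We prove that for every $n$ one fixed circuit realizes every logic element with $n$ inputs and one stored bit. These include all Boolean functions, the Set-Reset latch, and the edge-triggered D, T and JK flip-flops. One input gain selects the element and one comparator reads it. No forcing, reset or auxiliary gate is used. The class is the largest that any Chua's circuit can realize by hopping between stable equilibria. For a transition table with $M$ entries, polynomially many digits of the gain suffice, and about $M$ binary digits are necessary. Every element tolerates bounded noise and has an exponentially small error probability under white noise. All results are analytical.

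## 1 Introduction

Computing with nonlinear dynamics aims to obtain many logic functions from one physical element. Sinha and Ditto proposed using chaotic systems for this purpose [1]. Logical stochastic resonance [2] and attractor hopping [3] later produced gates whose output is the region of phase space that the system occupies. Set-Reset (SR) flip-flops have been built from Chua's circuit with added threshold controllers [4, 5]. Recent work gives six Boolean operations in one nanomechanical device [6] and universal gate sets in map lattices [7].

Larger families of functions have been reached with additional machinery. Kia, Lindner and Ditto showed that the number of functions available in a chaotic circuit grows exponentially with its evolution time [8]. Kohar et al. obtained all Boolean functions by combining an iterated nonlinear circuit with a block of conventional AND gates [9]. Both schemes prepare an initial condition for each evaluation, and both concern functions without memory.

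Ashokkumar, Sathish Aravindh, Venkatesan and Lakshmanan worked directly with streams of logic levels. They obtained six two-input gates, three-input gates and the SR latch in a forced Murali–Lakshmanan–Chua (MLC) circuit [10]. They then demonstrated these elements experimentally in the SC-CNN Chua's circuit, without forcing [11]. This raises the question of exactly which elements the unforced circuit can realize. We answer it for operation between stable equilibria, with the following results.

1. For each $n$, one circuit realizes every rule that determines the next stored bit from the present bit, the old input word and the new input word (Theorem 1). For $n=2$ there are already $2^{24}$ such rules.
2. No choice of parameters in Chua's circuit gives a larger class (Proposition 1).
3. The required number of digits of the gain is polynomial in the size of the rule, and it must be at least linear (Section 6.1).
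4. If inputs change one at a time, the parity of any number of inputs is obtained with delay and noise margin independent of that number (Theorem 2).

It is argued in [10, 11] that a bistable system cannot give XOR. That argument applies when the input selects a well by tilting the potential. Here an input step throws the state above the barrier, and the number of swings before it settles selects the well.

Several ingredients are known. The finely interleaved basins of a weakly damped double well are classical in the theory of separatrix crossing [12, 13]. Inertia is used to switch bits in momentum computing [14], and a decaying spiral flips a bit in [15]. Fitting arbitrary finite data with one parameter and incommensurate frequencies is a familiar use of Kronecker's theorem [16]. Our contribution is to show that the outcomes of all input transitions of one circuit can be prescribed independently, with quantitative margins.

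The paper is arranged as follows. Section 2 introduces the circuit and the logic elements. Section 3 fixes the parameters and states the main theorem. Section 4 analyses one input step, and Section 5 treats all steps together. Sections 6 and 7 discuss many inputs and noise, and Section 8 concludes.

## 2 SC-CNN based Chua circuit

With signals $g_1,g_2$ applied to the first two cells, the normalized equations are

$$\dot x=\alpha\,(y-x-h(x))+g_1,\qquad \dot y=x-y+z+g_2,\qquad \dot z=-\beta y. \tag{1}$$

Here $h(x)=m_1x+(m_0-m_1)\operatorname{sat}x$ and $\operatorname{sat}x=\frac12(|x+1|-|x-1|)$. This is the three-cell SC-CNN of Arena et al. [17]. In the notation of [11], its nonzero coefficients are

$$a_1=\alpha(m_1-m_0),\quad s_{11}=1-\alpha(1+m_1),\quad s_{12}=\alpha,\quad s_{21}=s_{23}=s_{33}=1,\quad s_{32}=-\beta .$$

**Proposition 1.** *For any $m_0,m_1$, any $\alpha\beta\ne0$ and any constant inputs to the cells, the circuit has at most two asymptotically stable equilibria.*

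*Proof.* Equilibria correspond to solutions of $x+h(x)=\text{const}$, and at most three of these are isolated. If there are three, one lies inside each segment, and $1+m_0$ and $1+m_1$ have opposite signs. The Jacobian determinant $-\alpha\beta(1+h')$ is then positive at one of them. A real $3\times3$ matrix with positive determinant has a positive eigenvalue. ∎

A circuit that comes to rest between input changes therefore stores at most one bit $q=\pm1$. When the input word changes from $I\in\{0,1\}^n$ to $I'\ne I$, the next rest state is determined by the *transition* $(q,I,I')$. The number of transitions is

$$M=2^{n+1}(2^n-1)\ge4^n .$$

We call any map $F$ from transitions to $\{-1,+1\}$ a *logic element*. There are $2^M$ logic elements, and every rest-to-rest behaviour of every Chua's circuit is described by one of them. Table 1 gives examples.

**Table 1.** Some logic elements. "Rise" means that $I_1=0$ and $I_1'=1$.

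| Element | Next state $F(q,I,I')$ |
|---|---|
| Any gate $f:\{0,1\}^n\to\{\pm1\}$ | $f(I')$ |
| SR latch | $+1$ if $I'=(1,0)$; $-1$ if $I'=(0,1)$; otherwise $q$ |
| D flip-flop | $2I_2-1$ on a rise; otherwise $q$ |
| T flip-flop | $-q$ on a rise; otherwise $q$ |
| JK flip-flop | on a rise, $q,+1,-1,-q$ for $(I_2,I_3)=00,10,01,11$; otherwise $q$ |

## 3 Realization of the SC-CNN cells

### 3.1 Parameters and multi-level logic input

For small $\varepsilon>0$, put $\eta=\varepsilon^6$ and

$$\alpha=\tfrac12,\qquad \beta=\tfrac12+\varepsilon\eta,\qquad m_0=-1-4\eta^2,\qquad m_1=-1+4\eta^2 . \tag{2}$$

The slopes have the usual order $m_0<-1<m_1<0$. The inputs are summed into one multi-level signal $S$ and applied as

$$S(I)=\sum_{i=1}^n3^{i-1}I_i,\qquad u(I)=\frac{1+S(I)}{L},\qquad g_1=2\eta^2u(I),\qquad g_2=2\eta\kappa S(I), \tag{3}$$

where $L=9^{n+1}$. The constant term of $g_1$ is the bias, and $0<u\le1/40$. The gain $\kappa$ is the only quantity that will depend on the element.

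Define

$$\tau=\eta t,\qquad v=\frac{y}{2\eta},\qquad p=\frac{x+z+g_2}{2\eta}.$$

We say that the circuit *stores $q$* under the input $I$ if

$$|x-2q-u(I)|,\ |v|,\ |p|\le\varepsilon^{3/2}.$$

In that case $x\approx2q$ and $z\approx-2q$. A comparator on cell 1 reads the bit, and one on cell 3 would read its complement.

Noise is modelled by adding a continuous path $\Gamma(t)\in\mathbb R^3$, with $\Gamma(0)=0$, to the integrated form of (1). We call it *admissible* if

$$\|\Gamma(t)-\Gamma(t')\|_\infty\le\eta^4\qquad\text{whenever }|t-t'|\le1. \tag{4}$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $n\ge1$ and $0<\varepsilon\le2^{-M^C}$. For every logic element $F$ there is $\kappa_F\in[1,3]$ such that the circuit (1)–(3) realizes $F$ whenever $|\kappa-\kappa_F|\le\varepsilon^2$ and the noise is admissible.*

*Precisely, suppose that the circuit stores $q$ just before the input changes from $I$ to $I'$. Then it stores $F(q,I,I')$ from time $\varepsilon^{-8}$ after that change until the next change.*

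By induction, the circuit follows $F$ along every input stream, finite or infinite, whose changes are more than $\varepsilon^{-8}$ apart.

Throughout, $O(\cdot)$ hides an absolute constant. The symbol $O^*(\cdot)$ hides a factor $M^c$ with $c$ absolute, so any fixed power of $3^n$ is $O^*(1)$. Sections 3 and 4 require only that $\varepsilon$ be below a sufficiently high fixed power of $1/M$. They also allow $u=0$.

### 3.2 Double-well form

Between input changes, and without noise, (1) is exactly

$$\frac{dx}{d\tau}=v-2\eta\varphi(x),\qquad \eta\frac{dv}{d\tau}=p-v,\qquad \frac{dp}{d\tau}=-\varepsilon v-\varphi(x), \tag{5}$$

where $\varphi(x)=x-2\operatorname{sat}x-u$. At an input change, $x$ and $v$ are continuous, while $p$ jumps by $\kappa\,(S(I')-S(I))$.

Let $V$ be the primitive of $\varphi$ that vanishes at the saddle $x=-u$. On side $\sigma=\pm1$ of the saddle, put $r=\sigma(x+u)\ge0$ and $d=d_\sigma=1+\sigma u$. Then

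$$V=-\tfrac12r^2\quad(r\le d),\qquad V=\tfrac12(r-2d)^2-d^2\quad(r\ge d). \tag{6}$$

The bottom of well $\sigma$ is at $x=2\sigma+u$, and $0.95<d^2<1.06$.

The circuit needs no special preparation at power-up.

**Proposition 2.** *With constant input and no noise, almost every trajectory converges to one of the two stable equilibria $(x,v,p)=(\pm2+u,0,0)$.*

*Proof.* The function $\mathcal L=V(x)+\frac12p^2+\frac12\varepsilon\eta v^2+\frac12(p-v)^2$ is proper. With $\omega=p-v$,

$$\frac{d\mathcal L}{d\tau}=-\varepsilon v^2-2\eta\varphi^2-2\varphi\omega-\varepsilon v\omega-\frac{\omega^2}{\eta}\le-\frac{\varepsilon v^2}2-\frac{\eta\varphi^2}2-\frac{\omega^2}{6\eta}.$$

Hence every trajectory converges to one of the three equilibria. The outer two are strict minima of $\mathcal L$, so they are stable. The middle one has a positive eigenvalue, and a trajectory converging to it eventually lies in a fixed plane. The initial states of such trajectories lie in countably many Lipschitz images of that plane, which form a null set. ∎

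### 3.3 Reduction to the plane

Until Section 7, we allow each equation of (1) a measurable disturbance of size at most $\eta^3$. This adds terms $O(\eta^2)$, $O(\eta^2)$ and $O(\eta)$ to the three equations (5). Put $R=3^{n+1}$, so that $V(\pm R)>9^n+1$.

Let $X_0=x+\eta v$ and $P_0=p-\varepsilon\eta v$. Write a dot for $d/d\tau$ from now on. Since $\varphi$ is 1-Lipschitz,

$$\dot X_0=P_0+\xi_1,\qquad \dot P_0=-\varepsilon P_0-\varphi(X_0)+\xi_2,$$

where $\xi_1,\xi_2=O^*(\eta)$ as long as $|x|,|v|\le2R$.

Let $\psi$ solve $\dot\psi=-\psi+\xi_1$ with $\psi(0)=0$, and put $X=X_0-\psi$ and $P=P_0+\psi$. Under the same condition, $X-x$ and $P-p$ are $O^*(\eta)$, and

$$\dot X=P,\qquad \dot P=-\varphi(X)-\varepsilon P+\xi,\qquad |\xi|\le\varepsilon^5. \tag{7}$$

The energy of (7) is $e=\frac12P^2+V(X)$.

## 4 Response of the circuit to an input step

### 4.1 Capture in a well

**Lemma 1.** *Suppose that a solution of (7) crosses the saddle into side $\sigma$ with $\varepsilon/4\le e\le4\varepsilon$. Then $e\le5\varepsilon$ at all later times. After a time $O(\varepsilon^{-3/2}\ln\varepsilon^{-1})$, both $X-2\sigma-u$ and $P$ remain $O(\varepsilon^{7/4})$.*

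*Proof.* On $0\le r\le2d$, (6) gives $-V\ge r^2/4$. While the solution moves outward in this range,

$$\frac{de}{dr}=-\varepsilon|P|+O(\varepsilon^5)\ge-3\varepsilon .$$

Thus $P^2\ge\varepsilon/2-6\varepsilon r+r^2/2\ge\varepsilon/4$, and the bottom is reached in time $O(\varepsilon^{-1/2})$. On the way, $e=O(\varepsilon)$ and $|P|\ge r/\sqrt2-O(\sqrt\varepsilon)$. The energy lost is therefore at least $\sqrt2d^2\varepsilon-O(\varepsilon^{3/2})$.

Put $Y=X-2\sigma-u$. Beyond the bottom, $\ddot Y+\varepsilon\dot Y+Y=\xi$, with initial speed $\sqrt2d+O(\varepsilon)$. The solution returns to the bottom after time $\pi+O(\varepsilon)$, having lost a further $\pi d^2\varepsilon+O(\varepsilon^2)$. Since $(\sqrt2+\pi)d^2>4.3$, it now has $Y=0$ and $e\le-\varepsilon/4$.

Consider $Z=e+d^2+\varepsilon YP/100$ in the part of side $\sigma$ where $e\le-\varepsilon/8$. There $|YP|\le3$ and $r\ge\sqrt\varepsilon/2$. From (6),

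$$Y\varphi(X)\ge\tfrac15\sqrt\varepsilon\,Y^2,\qquad \tfrac15(Y^2+P^2)\le Z\le Y^2+P^2 .$$

Consequently, for an absolute $c>0$,

$$\dot Z=-\varepsilon P^2+\xi P+\frac{\varepsilon}{100}\left(P^2-Y\varphi-\varepsilon YP+\xi Y\right)\le-c\,\varepsilon^{3/2}Z+2\varepsilon^5 .$$

So $Z$ never exceeds $d^2-\varepsilon/4$. This keeps $e\le-0.22\varepsilon$, and the solution stays in the region. Integration gives $Z\le2\exp(-c\varepsilon^{3/2}\tau)+O(\varepsilon^{7/2})$. ∎

### 4.2 Motion above the barrier

Fix a starting position $x_0$ with $1.9\le|x_0|\le2.1$, and a starting direction. Let $\chi(\ell)$ be the triangular wave of slope $\pm1$ and period $4R$ that sweeps between $-R$ and $R$, leaving $x_0$ in that direction at $\ell=0$. Let $\bar e(\ell;a)$ solve

$$\frac{d\bar e}{d\ell}=-\varepsilon\sqrt{2\,\big(\bar e-V(\chi(\ell))\big)_+},\qquad \bar e(0;a)=a. \tag{8}$$

The right side is continuous and nonincreasing in $\bar e$. Therefore, if $e(\ell)$ solves (8) with an added term of size at most $\mu$, then

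$$|e(\ell)-\bar e(\ell;a)|\le|e(0)-a|+\mu\ell . \tag{9}$$

Taking $\mu=0$ shows that $\bar e$ is unique and 1-Lipschitz in $a$.

For $H>0$, the area enclosed by the energy level $H$ is

$$J(H)=2\int\sqrt{2(H-V(x))_+}\,dx=\sum_{\sigma=\pm1}d_\sigma^2A(H/d_\sigma^2), \tag{10}$$

where, by (6),

$$A(H)=\pi(H+1)+2\int_0^1\left(\sqrt{2H+r^2}+\sqrt{2H+2-r^2}\right)dr. \tag{11}$$

In particular, $J\ge2\pi$, and $J'=O(1)$ for $H\ge1/4$.

Let $0<a\le9^n+1$. During one period $\bar e$ changes by $O^*(\varepsilon)$. Since $|\sqrt{a_1}-\sqrt{a_2}|\le\sqrt{|a_1-a_2|}$, the period map satisfies

$$\Phi(a):=\bar e(4R;a)=a-\varepsilon J(a)+O^*(\varepsilon^{3/2}). \tag{12}$$

We say that an energy $a\in(0,9^n+\frac12]$ *selects $\sigma$* if

$$\varepsilon/3\le\bar e(\ell_*;a)\le3.9\,\varepsilon$$

at some $\ell_*>0$ where $\chi$ crosses the saddle into side $\sigma$.

**Lemma 2.** *Suppose that $a$ selects $\sigma$. Let the disturbed circuit start with $x=x_0+O(\varepsilon^{3/2})$ and $v=O(\varepsilon^{3/2})$. Let $p$ have the sign of the starting direction, with $\frac12p^2+V(x)=a+O^*(\varepsilon^{3/2})$. Then $x-2\sigma-u$, $v$ and $p$ are $O(\varepsilon^{7/4})$ for all $\tau\ge\varepsilon^{-2}$.*

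*Proof.* First consider any solution of (7) with such initial data, for as long as $\varepsilon/4\le e\le9^n+1$. Where $V\le0$, its speed is at least $\sqrt{\varepsilon/2}$. Where $V>0$, we have $|\varphi|>1.3$, so $\dot P$ points inward and $|\dot P|\ge1$. The solution therefore swings monotonically between alternate right and left turning points. Each swing takes time $O^*(\varepsilon^{-1/2})$.

Parametrize successive swings by $X=\chi(\ell)$ on successive linear pieces of $\chi$. While $\chi$ is beyond a turning point, hold $e(\ell)$ constant. There $V(\chi)\ge e$, so (8) holds. On a swing, $d\ell=|P|\,d\tau$ and $de/d\ell=-\varepsilon|P|\pm\xi$. Thus $e(\ell)$ solves (8) with an added term of size at most $\varepsilon^5$. The error in the starting position shifts the initial $\ell$ by $O(\varepsilon^{3/2})$, which changes the energy by only $O^*(\varepsilon^{5/2})$.

By (12), $\ell_*=O^*(\varepsilon^{-1})$. So (9) gives $|e-\bar e|=O^*(\varepsilon^{3/2})<\varepsilon/12$. Since $\bar e$ is nonincreasing, $e$ cannot leave $[\varepsilon/4,9^n+1]$ before $\ell_*$. The solution hence crosses into side $\sigma$, within time $O^*(\varepsilon^{-3/2})$, with energy in $[\varepsilon/4,4\varepsilon]$. By Lemma 1, $|X|,|P|\le R$ at all times, and $X-2\sigma-u$ and $P$ are $O(\varepsilon^{7/4})$ for $\tau\ge\frac12\varepsilon^{-2}$.

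It remains to check the condition $|x|,|v|\le2R$ of Section 3.3. Suppose that equality is first reached at $\tau_1$, and extend $\xi$ by zero after $\tau_1$. The bounds just proved give $|x|,|p|\le R+O^*(\eta)$ up to $\tau_1$. The second equation of (5) then gives $|v|\le R+O^*(\eta)$, a contradiction. That equation also shows that $v=O(\varepsilon^{7/4})$ for $\tau\ge\frac12\varepsilon^{-2}+1$. ∎

### 4.3 Bands of initial energies

The energies that select a given well include bands that recur almost periodically. Write $\|\cdot\|$ for the distance to the nearest integer.

**Lemma 3.** *For each $\sigma=\pm1$ and $H\in[\frac12,9^n]$, there is a real $\theta$ such that $a\in[H,H+\varepsilon^{3/4}]$ selects $\sigma$ whenever*

$$\left\|\frac{a-H}{\varepsilon J(H)}-\theta\right\|\le\frac1{2J(H)} .$$

*Proof.* Let $\ell_\sigma\in(0,4R)$ be the point where $\chi$ crosses into side $\sigma$. By the intermediate value theorem, choose $c_0=O^*(\varepsilon)$ with $\bar e(\ell_\sigma;c_0)=2\varepsilon$. While $c_k\le9^n+\frac12$, choose $c_{k+1}\in(c_k,9^n+1)$ with $\Phi(c_{k+1})=c_k$.

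By periodicity, $\bar e(\ell_\sigma+4Rk;c_k)=2\varepsilon$. By (9), every $a\le9^n+\frac12$ within $\varepsilon$ of some $c_k$ therefore selects $\sigma$. By (12),

$$c_{k+1}-c_k=\varepsilon J(c_{k+1})+O^*(\varepsilon^{3/2}).$$

Let $c_m$ be the last term not exceeding $H$, so that $H-c_m=O^*(\varepsilon)$. For $0\le l\le\varepsilon^{-1/4}$, summation gives

$$c_{m+l}=c_m+l\varepsilon J(H)+O^*(l\varepsilon^{3/2}+l^2\varepsilon^2).$$

The error is $O^*(\varepsilon^{5/4})$, which is less than $\varepsilon/2$. Take $\theta=(c_m-H)/(\varepsilon J(H))$. An energy $a$ as in the statement is within $\varepsilon/2$ of $c_m+l\varepsilon J(H)$ for one of these $l$, and hence within $\varepsilon$ of $c_{m+l}$. ∎

We will not need to know the offset $\theta$.

## 5 Realization of all logic elements

For a transition $j=(q,I,I')$, put

$$\Delta_j=S(I')-S(I),\qquad w_j=\frac{(1+qu(I'))^2}{\Delta_j^2}.$$

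Here $1\le|\Delta_j|<3^n/2$ and $0<w_j<1.06$. In place of $\kappa$ we use the variable $w=\frac12(\kappa^2+L^{-2})$.

Suppose that the circuit stores $q$ before the change. Immediately afterwards, $x=2q+u(I)+O(\varepsilon^{3/2})$ and $p=\kappa\Delta_j+O(\varepsilon^{3/2})$. By (6), its energy in the new potential is $H_j(w)+O^*(\varepsilon^{3/2})$, where

$$H_j(w)=\Delta_j^2\,(w-w_j). \tag{13}$$

For $2\le w\le4$, this lies in $[\frac12,9^n]$. Let $J_j$ be the function (10) for $u=u(I')$, and define

$$\nu_j(w)=\frac{\Delta_j^2}{J_j(H_j(w))}.$$

As $w$ increases, transition $j$ passes through its bands with frequency $\nu_j/\varepsilon$. We show that these $M$ frequencies can be made quantitatively incommensurate.

### 5.1 Independence of the transitions

**Lemma 4.** *Distinct transitions satisfy $|w_j-w_k|\ge\gamma:=1/(27^nL)$.*

*Proof.* We have $\sqrt{w_j}=(L+b_j)/(L|\Delta_j|)$, where $b_j=q(1+S(I'))$ is an integer with $|b_j|\le3^n$. If $w_j=w_k$, then

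$$L(|\Delta_k|-|\Delta_j|)=b_k|\Delta_j|-b_j|\Delta_k|.$$

The right side is less than $L$ in modulus. Hence $|\Delta_j|=|\Delta_k|$ and $b_j=b_k$, so the two transitions have the same $q$ and $I'$.

If their old words $I,\tilde I$ were different, we would have $S(I)+S(\tilde I)=2S(I')$. Comparing digits in base 3 forces $I=\tilde I=I'$, which is impossible. Thus $j=k$.

For $j\ne k$, it follows that $|\sqrt{w_j}-\sqrt{w_k}|\ge1/(9^nL)$. Also $\sqrt{w_j}+\sqrt{w_k}\ge3^{-n}$. Multiplying these bounds proves the lemma. ∎

**Lemma 5.** *Let $K=O^*(1)$ be a positive integer. There are $w_0\in[2,3]$ and $\lambda>0$, both independent of $\varepsilon$, with $\ln(1/\lambda)=O^*(1)$ and*

$$\Big|\sum_jk_j\nu_j(w_0)\Big|\ge\lambda\qquad\text{for all }k\in\mathbb Z^M\text{ with }0<\max_j|k_j|\le K .$$

*Proof.* The idea is that each $\nu_j$ is singular at its own point $w_j$, so no combination can be small at many points.

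*Step 1: the singularities.* By (11), $A$ is holomorphic for $\operatorname{Re}H>0$, with $\operatorname{Re}A\ge\pi$. Hence $\nu_j$ is holomorphic and bounded by $9^n$ for $\operatorname{Re}w>w_j$. For real $H>0$,

$$A''(H)\le-2\int_0^1(2H+r^2)^{-3/2}dr=-\frac1{H\sqrt{1+2H}} .$$

For $0<H\le1$, this gives $J''\le-1/H$. Therefore $(1/J)''\ge-J''/J^2\ge c/H$, with $c>0$ absolute. It follows that

$$\nu_j''(w_j+\rho)\ge c/\rho\qquad(0<\rho\le9^{-n}). \tag{14}$$

*Step 2: each combination is large somewhere.* Fix $k$. Among the indices with $k_j\ne0$, let $i$ have the largest $w_i$. Put

$$G(\zeta)=\sum_jk_j\nu_j(w_i+\zeta).$$

This function is holomorphic for $\operatorname{Re}\zeta>0$, with $|G|\le B:=9^nMK$.

By Lemma 4, the sum of the terms with $j\ne i$ is holomorphic and bounded by $B$ for $\operatorname{Re}\zeta>-\gamma$. By Cauchy's estimate, its second derivative at any $\zeta>0$ is at most $2B/\gamma^2$ in modulus.

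Choose $\rho\le\frac12\,9^{-n}$, independent of $k$, with $c/\rho\ge1+2B/\gamma^2$ and $1/\rho=O^*(1)$. By (14), $|G''(\rho)|\ge1$. Cauchy's estimate on the circle $|\zeta-\rho|=\rho/2$ then gives a point $\zeta_0$ with

$$|G(\zeta_0)|\ge\rho^2/8,\qquad \operatorname{Re}\zeta_0\ge\rho/2,\qquad |\zeta_0|\le0.1. \tag{15}$$

*Step 3: each combination is small at few points.* Put

$$N=\left\lceil\frac{12}\rho\ln\frac{16B}{\rho^2}\right\rceil,\qquad Q=N(2K+1)^M,\qquad \lambda=\frac1{8N(6Q)^N}.$$

Consider the $Q$ grid points $w=2+l/Q$, $0\le l<Q$. Suppose that $|G|\le\lambda$ at $N$ of them. Their $\zeta$-coordinates $\zeta_1,\dots,\zeta_N$ lie in $[0.9,3]$. Define

$$b(\zeta)=\prod_{l=1}^N\frac{\zeta-\zeta_l}{\zeta+\zeta_l}.$$

Since $|b'(\zeta_l)|\ge(6Q)^{-N}$, the residue $r_l$ of $G/b$ at $\zeta_l$ satisfies $|r_l|\le1/(8N)$.

The function $G/b-\sum_lr_l/(\zeta-\zeta_l)$ is bounded and holomorphic in the right half-plane. On approaching the imaginary axis, where $|b|=1$, its modulus has upper limit at most $B+\frac14$. The maximum principle for bounded functions on a half-plane gives the same bound inside. Hence

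$$|G(\zeta_0)|\le(B+\tfrac12)\,|b(\zeta_0)| .$$

Each factor of $b$ satisfies

$$\left|\frac{\zeta_0-\zeta_l}{\zeta_0+\zeta_l}\right|^2=1-\frac{4\zeta_l\operatorname{Re}\zeta_0}{|\zeta_0+\zeta_l|^2}\le1-\frac\rho6 .$$

So $|b(\zeta_0)|\le\exp(-N\rho/12)\le\rho^2/(16B)$. This gives $|G(\zeta_0)|<\rho^2/8$, contrary to (15).

Each vector $k$ thus excludes fewer than $N$ grid points. There are fewer than $(2K+1)^M$ vectors, so some grid point $w_0$ remains. Finally, $N$ and $\ln Q$ are $O^*(1)$, and hence so is $\ln(1/\lambda)$. ∎

### 5.2 Selection of an element

We need a quantitative form of Kronecker's theorem. Results of this type are standard [18], and we include a proof by the Fejér kernel method of Bohr and Jessen [19].

**Lemma 6.** *Let $0<\delta\le\frac12$, and let $K\ge M/(4\delta^2)$ be an integer. Suppose that $\nu\in\mathbb R^M$ satisfies $|k\cdot\nu|\ge\lambda$ for all integer vectors with $0<\max|k_j|\le K$. Then, for every $\theta\in\mathbb R^M$, each interval of length $T=2K^{M+1}/\lambda$ contains a number $s$ with $\|s\nu_j-\theta_j\|<\delta$ for all $j$.*

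*Proof.* Let $\mathcal K(y)=\sum_{|l|<K}(1-|l|/K)\exp(2\pi ily)\ge0$, and put

$$\Pi(y)=\Big(1-\frac1{4\delta^2}\sum_j\sin^2\pi y_j\Big)\prod_j\mathcal K(y_j).$$

If $\Pi(y)>0$, then $\|y_j\|<\delta$ for all $j$. The mean of $\Pi$ is $1-M/(8K\delta^2)\ge\frac12$. Its degree in each variable is at most $K$, and the moduli of its Fourier coefficients sum to at most $2K^{M+1}$.

The average of $\Pi(s\nu-\theta)$ over the interval therefore differs from the mean by at most $2K^{M+1}/(\pi\lambda T)=1/\pi$. So this average is positive. ∎

**Proof of Theorem 1 for disturbances of size at most $\eta^3$.** Put

$$\delta=\frac1{4\max_jJ_j(9^n)},\qquad K=\left\lceil\frac M{4\delta^2}\right\rceil=O^*(1).$$

Take $w_0$ and $\lambda$ from Lemma 5. The length $T$ of Lemma 6 is independent of $\varepsilon$, and $\ln T=O^*(1)$. We can therefore choose the absolute constant $C$ so that $\varepsilon\le2^{-M^C}$ implies both the earlier smallness conditions and $9^n(T+2)\le\varepsilon^{-1/4}$.

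Let $F$ be given. For each transition $j=(q,I,I')$, apply Lemma 3 with

$$u=u(I'),\qquad x_0=2q+u(I),\qquad \sigma=F(j),\qquad H=H_j(w_0),$$

and with starting direction $\operatorname{sgn}\Delta_j$. This gives an offset $\theta_j$. By Lemma 6, there is $s\in[1,T+1]$ with

$$\|s\nu_j(w_0)-\theta_j\|<\delta\qquad\text{for every }j .$$

Let $\kappa_F$ be the positive gain corresponding to $w=w_0+\varepsilon s$. If $|\kappa-\kappa_F|\le\varepsilon^2$, then $w=w_0+\varepsilon s+O(\varepsilon^2)$. By (13),

$$0\le H_j(w)-H_j(w_0)\le\varepsilon^{3/4},\qquad \frac{H_j(w)-H_j(w_0)}{\varepsilon J_j(H_j(w_0))}=s\nu_j(w_0)+O^*(\varepsilon).$$

The last quantity is within $2\delta$ of $\theta_j$ modulo 1. By Lemma 3, $H_j(w)$ selects $F(j)$ for every $j$ simultaneously.

Lemma 2 now shows that the circuit stores $F(j)$ for all $\tau\ge\varepsilon^{-2}$, that is, for all $t\ge\varepsilon^{-8}$. ∎

The proof allows initial errors $O(\varepsilon^{3/2})$ and gives final errors $O(\varepsilon^{7/4})$. The logic levels are thus restored after every transition, and errors do not accumulate along a stream.

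## 6 Logic response in multi-input configuration

### 6.1 Precision needed for all elements

Taking $\varepsilon=2^{-\lceil M^C\rceil}$ in Theorem 1, it suffices to set the gain to $O(M^C)$ binary digits.

Conversely, suppose that any device selects all $2^M$ elements by one parameter in $[1,3]$, each with tolerance $\pm\varrho$. The $2^M$ tolerance intervals are disjoint, so

$$\varrho\le\frac1{2^M-1}\le2^{1-M}.$$

About $M$ digits are therefore necessary. The least number of digits is $2^{\Theta(n)}$, and our circuit achieves this order of growth.

### 6.2 Parity of arbitrarily many inputs

A particular element can be far cheaper than a general one.

**Theorem 2.** *There is an absolute $\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, let $n$ be arbitrary, and use (2) with*

$$g_1=0,\qquad g_2=2\eta\kappa\sum_{i=1}^nI_i,\qquad \left|\kappa-\sqrt{2+(3+\tfrac{5\pi}2)\varepsilon}\right|\le\frac\varepsilon{20}.$$

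*Define storage with $u=0$. Under admissible noise, every change of a single input reverses the stored bit within time $\varepsilon^{-8}$. Once correctly initialized, the circuit therefore holds the parity of its inputs along any stream of single changes more than $\varepsilon^{-8}$ apart.*

*Proof.* Every change makes $p$ jump by $\pm\kappa$, and (5) does not depend on $n$. We may thus use Section 4 with $n=1$, $u=0$ and $x_0=2q$. The initial energy $a=\frac12\kappa^2-1$ is within $0.08\varepsilon$ of $(\frac32+\frac{5\pi}4)\varepsilon$.

If the jump points toward the saddle, (8) gives an energy loss before the first crossing of

$$\varepsilon\int_0^2\sqrt{-2V}\,dr+O(\varepsilon^{3/2})=(1+\tfrac\pi4)\varepsilon+O(\varepsilon^{3/2}).$$

If it points away, an initial half-turn loses an additional $\pi\varepsilon+O(\varepsilon^{3/2})$.

At the first crossing, $\bar e$ is therefore within $0.1\varepsilon$ of $(\frac12+\pi)\varepsilon$ or of $\frac12\varepsilon$. In both cases it lies in $[\varepsilon/3,3.9\varepsilon]$, so $a$ selects $-q$. Lemma 2 applies, and Section 7 extends the conclusion to admissible noise. ∎

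## 7 Effect of noise on logic elements

We now pass from bounded disturbances to admissible noise, which completes both theorems. In this section, time is again $t$. Put

$$W(t)=\Gamma(t)-\int_0^t\exp(t'-t)\,\Gamma(t')\,dt' .$$

Then $W=\Gamma-\int_0^tW\,dt'$. By (4), $\|\Gamma(t)-\Gamma(t')\|_\infty\le\eta^4(1+|t-t'|)$, which gives $\|W\|_\infty\le3\eta^4$.

The vector field of (1) has Lipschitz constant at most 3 in the maximum norm. Hence $(x,y,z)-W$ solves (1) with a disturbance of size at most $12\eta^4\le\eta^3$. Subtracting $W$ changes $x$, $v$ and $p$ by only $O(\eta^3)$. This fits within the initial and final margins noted at the end of Section 5. ∎

Condition (4) covers any bounded interference of amplitude at most $\eta^4$. In Theorem 1 it also covers input edges with finite rise time or skew, provided that each change is completed within time $\eta^4$.

It gives a bound for white noise as well.

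**Corollary.** *Add Gaussian white noise of amplitude $D$ to each cell, with any correlation between cells. In either theorem, the probability that the conclusion fails at some time in $[0,t]$ is at most*

$$6\lceil t\rceil\exp\left(-\frac{\eta^8}{18D^2}\right).$$

*Proof.* Each component of $\Gamma$ is $D$ times a Brownian motion. Condition (4) holds if, on each interval $[l,l+1]$ with integer $l$, every component stays within $\eta^4/3$ of its value at $l$. For one component and one interval, this fails with probability at most $2\exp(-\eta^8/(18D^2))$. Sum over components and intervals. ∎

## 8 Conclusion

We have determined which logic elements the unforced SC-CNN Chua's circuit can realize by hopping between stable equilibria. They are exactly the elements with one stored bit. For each number of inputs, a single circuit gives all of them, with arbitrarily weak input signals and one adjustable gain. Table 2 compares this result with the closest earlier work.

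**Table 2.** Comparison with earlier schemes.

| Work | System | Combinational elements | Memory elements |
|---|---|---|---|
| Kohar et al. [9] | iterated circuit with an AND-gate block | all Boolean functions | not treated |
| Ashokkumar et al. [10] | forced MLC circuit | six gates, three-input gates | SR latch |
| Ashokkumar et al. [11] | unforced Chua's circuit | six gates, three-input gates | SR latch |
| Present work | unforced Chua's circuit | all Boolean functions | all one-bit elements |

Our results concern the circuit equations, and we report no experiment or simulation. The parameters (2) are not chaotic and differ from those of the circuit built in [11]. The inputs in Theorem 1 have unequal weights, and the output is valid only after the settling time. The constants have not been optimized, and the general guarantees on delay and tolerance are far from hardware values. Section 6.1 shows that very small tolerances are unavoidable when one parameter selects every element, while Theorem 2 shows that a particular element can avoid any dependence on $n$.

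Two questions remain open: whether $O(M)$ digits suffice in Theorem 1, and whether coexisting oscillations allow the circuit to realize every machine with more than two states.
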